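\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Perihelion shift with toroidal extra dimensions beyond the weak-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the perihelion shift around a static source in Kaluza-Klein models with $D$ spatial
dimensions, $D-3$ of which form a torus. The source may have any shape, may gravitate strongly
and may contain black holes. If it obeys an energy condition and contains no Kaluza-Klein
bubbles, the ratio of the shift to its general-relativistic value lies between
$(1+2\Lambda)/3$ and $1-2(D-3)\Lambda/3$. Here $\Lambda\ge0$ is an explicit mass average of a
function of the pressures and the redshift. For weakly gravitating dust both bounds tend to the
known value $D/[3(D-2)]$. The ratio equals one only if spacetime is the metric product of a
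four-dimensional solution and the flat torus. The argument also proves that uniform black
strings have the largest relative tension among static bubble-free Kaluza-Klein black holes.
\end{abstract}

\maketitle

{\em Introduction}.--- Compact extra dimensions have been part of the search for a unified theory
since the work of Kaluza and Klein \cite{KK}. Even very small ones can be tested in the solar
system. When the size of the internal space is free to vary, a gravitating body changes it at
long range, and the planetary orbits respond.

Eingorn and Zhuk \cite{EZ} computed this effect for a point mass and a toroidal internal space in
the weak-field limit. They found that the perihelion shift is $D/[3(D-2)]$ times that of general
relativity, which Mercury excludes for $D>3$. Later work asked which sources escape this
conclusion. In \cite{latent} the question was answered for exact solitons that are spherically
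symmetric and uniform over the torus. Black strings and branes pass the classical tests, and so
does a larger family called latent solitons. In \cite{many} the weak-field calculation was
extended to bodies with internal pressures $p_I=\omega_I\rho$. The post-Newtonian parameters are
then $\beta=1$ and $\gamma=(1-\sum\omega_I)/(D-2+\sum\omega_I)$. Each of these results assumes
either a weak field throughout the source or a high degree of symmetry. They leave open whether
strong gravity and structure in the extra dimensions can together restore the observed shift.

A form of the same question arises for static vacuum black holes on a circle. All known solutions
without Kaluza-Klein bubbles have a relative tension no greater than that of the uniform black
string, while solutions with bubbles exceed it. Elvang, Harmark and Obers pointed out this
division as a property of the known phases \cite{EHO,HO}. The general upper bound given in
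\cite{HO} is weaker, and the theorems of \cite{tension} bound the tension from below. The recent
rigorous estimates of nonuniformity in \cite{APW} concern axisymmetric strings in a cavity. We
know of no proof that the uniform string is extremal.

In this letter we treat both questions in the full nonlinear theory, with no symmetry other than
staticity. We derive an exact sum rule for the coefficients of the far field. It gives a two-sided
bound on the perihelion shift, and it identifies all sources in our class for which the shift is
that of general relativity. The method of integrating the Bochner formula for asymptotically
constant harmonic one-forms comes from proofs of the positivity of mass \cite{Witten,Bartnik}.
The closest precedent is the theorem of Minerbe \cite{Minerbe} for manifolds with nonnegative
Ricci curvature and a circle at infinity; its counterpart here is the inequality $\gamma\ge0$. We
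apply the method to the forms that wind around the torus, which bound $\gamma$ from above. We then
estimate the matter term by a Hardy inequality whose weight is fixed by the redshift.

{\em Static fields in multidimensional spacetime}.--- We set $c=1$ and consider the metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+g_{\alpha\beta}dx^\alpha dx^\beta
\end{equation}
on $\mathbb R\times\Sigma$, where $\Sigma$ has dimension $D\ge4$. The indices $i,k$ run over
spacetime and $\alpha,\beta$ over $\Sigma$. Derivatives $\nabla$, norms and integrals refer to
$g$. Put $q=R_{00}/N^2$, and let $S_{\alpha\beta}$ be the spatial part of the spacetime Ricci
tensor. Then
\begin{equation}\label{static}
\triangle N=qN\,,\qquad \mathrm{Ric}(g)-N^{-1}\nabla^2N=S\,.
\end{equation}
For matter with energy density $\rho$ and principal pressures $p_1,\dots,p_D$ of sum $P$, the
Einstein equation with coupling $\varkappa>0$ gives $q$ and the eigenvalues of $S$:
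\begin{equation}\label{matter}
\begin{split}
q&=\frac{\varkappa}{D-1}\left[(D-2)\rho+P\right],\\
S_\alpha&=\frac{\varkappa}{D-1}\left[\rho-P+(D-1)p_\alpha\right].
\end{split}
\end{equation}

We make four assumptions.

(i) {\em Regularity.} The manifold $\Sigma$ is connected and is the union of a compact set and one
asymptotic region. The fields $g$ and $N$ are smooth, and $N>0$ in the interior. The boundary may
be empty. Each of its components $H$ is a regular nondegenerate horizon. That is, in terms of the
distance $s$ from $H$, we have $g=ds^2+g_H$ and $N=\kappa_Hs(1+s^2N_1)$. Here $\kappa_H>0$ is
constant, and $g_H$ and $N_1$ depend smoothly on $s^2$ and on the point of $H$.

(ii) {\em Asymptotics.} The asymptotic region is $\{r>r_0\}\times T$, where $T$ is a flat torus of
dimension $D-3$ and volume $V$. It has Cartesian coordinates $x^a$, $a=1,2,3$, with $r=|x|$, and
orthonormal coordinates $y^I$ on $T$. It contains no matter, and $N-1$ and
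$g_{\alpha\beta}-\delta_{\alpha\beta}$ are $O(r^{-1})$. Throughout, $f=O(r^{-\nu})$ means that
every derivative of $f$ of order $j\ge0$ is bounded by $C_jr^{-\nu-j}$.

(iii) {\em No bubbles.} The projection of the asymptotic region onto $T$ extends to a smooth map
$Y_0:\Sigma\to T$. This holds whenever $\Sigma$ is topologically $\mathbb R^3\times T$ with the
black hole interiors removed, whatever their number and shape. It fails when an internal circle
shrinks to a point.

(iv) {\em Energy condition.} We have $q\ge0$ and $S\ge0$, and either a horizon is present or $q$
is not identically zero.

Condition (iv) holds for vacuum black holes. By (\ref{matter}) it also holds for isotropic fluids
with $0\le p\le\rho$, and for matter with no external pressure and equal internal pressures
between $-\rho/2$ and $0$. The last class includes both the dust of \cite{EZ} and the black brane
equation of state of \cite{latent}. We do not require the field to be weak anywhere except at
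infinity.

We first find the far field, using two standard facts. By the Poincar\'e inequality on $T$, a
function of class $O(r^{-\nu})$ differs from its average over $T$ by less than any inverse power
of $r$. For noninteger $\nu$, the flat Poisson equation outside a ball in $\mathbb R^3$ with a
source $O(r^{-\nu-2})$ has a solution $O(r^{-\nu})$ (see, e.g., \cite{Bartnik}). Below,
$\epsilon>0$ is arbitrarily small, and fixed multiples of it are again written $\epsilon$.

Let $h_{ik}$ be the deviation of (\ref{metric}) from the Minkowski metric $\eta_{ik}$. Solving a
Poisson equation, we find a change of the spatial coordinates by $\xi^\alpha(x)=O(r^\epsilon)$
after which $h_{ik}=O(r^{-1+\epsilon})$ and
\begin{equation}\label{gauge}
\partial^ih_{i\alpha}-\tfrac12\partial_\alpha(\eta^{ik}h_{ik})=O(r^{-3+\epsilon})\,.
\end{equation}
The vacuum equations now say that the flat Laplacian of $h_{ik}$ is $O(r^{-4+\epsilon})$. Hence
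$h_{ik}=C_{ik}/r+O(r^{-2+\epsilon})$ with constant $C_{ik}$. We write $C_{00}=2\mu$, so that
$\mu=G_Nm$, where $m$ is the mass measured by Kepler's law. Integration of the first equation in
(\ref{static}) gives
\begin{equation}\label{komar}
4\pi V\mu=\int Nq+\sum_H\kappa_HA_H>0\,,
\end{equation}
where $A_H$ is the area of $H$. Condition (\ref{gauge}) forces
$C_{a\alpha}=\frac12\delta_{a\alpha}\eta^{ik}C_{ik}$. Therefore, up to $O(r^{-2+\epsilon})$,
\begin{equation}\label{far}
\begin{split}
g_{ab}&=\left(1+\frac{2\gamma\mu}{r}\right)\delta_{ab}\,,\qquad g_{aI}=0\,,\\
g_{IJ}&=\delta_{IJ}+\frac{2\mu}{r}\,\sigma_{IJ}\,,
\end{split}
\end{equation}
where the number $\gamma$ and the symmetric matrix $\sigma$ satisfy
\begin{equation}\label{trace}
\gamma+\tr\sigma=1\,.
\end{equation}

Define the operator $L$ and the function $\zeta$ by
\begin{equation}\label{L}
Lf=N^{-1}\dv(N\nabla f)\,,\quad \zeta=-\ln N=\ln(1+z)\,.
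\end{equation}
Here $z$ is the redshift of light sent from a given point to infinity. Equation (\ref{static})
gives $L\zeta=-q$. Since $\triangle N\ge0$ and $N$ is not constant, the maximum principle gives
$N<1$, that is, $\zeta>0$.

By (\ref{far}) and (\ref{trace}),
$N\sqrt{\det g}\,g^{a\alpha}=\delta^{a\alpha}+O(r^{-2+\epsilon})$. It follows that
\begin{equation}\label{Lx}
Lx^a=O(r^{-3+\epsilon})\,,\qquad Ly^I=O(r^{-3+\epsilon})\,.
\end{equation}
It also follows that the flat Laplacian of $\zeta$ is $O(r^{-5+\epsilon})$. After a translation
that removes the dipole term, we have $\zeta=\mu/r+O(r^{-3+\epsilon})$, and so
\begin{equation}\label{lapse}
N^2=1-\frac{2\mu}{r}+\frac{2\mu^2}{r^2}+O(r^{-3+\epsilon})\,.
\end{equation}
Thus $\beta=1$, and to this order every source has the far field of one of the solitons of
\cite{latent}. The problem is to find which $\gamma$ and $\sigma$ a regular interior can produce.

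{\em Sum rule}.--- Let $e=e_adx^a+e_Idy^I$ have constant coefficients. We construct a one-form
$\theta$ on $\Sigma$, regular at the horizons, such that
\begin{equation}\label{theta}
d\theta=0\,,\quad\dv(N\theta)=0\,,\quad\theta=e+O(r^{-2+\epsilon})\,.
\end{equation}

Regularity refers to the Riemannian metric $\hat g=N^2d\tau^2+g$. Near a horizon $H$, give $\tau$
the period $2\pi/\kappa_H$. By (i), $\hat g$ then extends smoothly to the product of $H$ and a
disc with polar coordinates $(s,\kappa_H\tau)$. On functions independent of $\tau$, the Laplacian
of $\hat g$ is $L$, and its volume element is proportional to $N$ times that of $g$. We use this
extension near one horizon at a time, so the $\kappa_H$ need not be equal.

By (iii), $e$ extends from large $r$ to a closed form $\theta_0$ on $\Sigma$. For $dy^I$ we take
$dY_0^I$, and for $dx^a$ we take the differential of $x^a$ times a cutoff. Adding an exact form,
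we arrange that near each $H$ the form $\theta_0$ is the pullback of a form on $H$. It is then
smooth on the extension. So is $F=N^{-1}\dv(N\theta_0)$, and $F=O(r^{-3+\epsilon})$ by (\ref{Lx}).
We seek $\theta=\theta_0+d\phi$ with $L\phi=-F$.

Extend $r$ to a positive function on $\Sigma$. The Euclidean Hardy inequality in the asymptotic
region and the Poincar\'e inequality on the compact remainder give
\begin{equation}\label{coercive}
\int Nr^{-2}\chi^2\le C\int N|\nabla\chi|^2
\end{equation}
for all smooth $\chi$ that vanish at large $r$. No condition on $\chi$ is imposed at the horizons,
where the Poincar\'e inequality is the ordinary one for $\hat g$. Since $\int Nr^2F^2<\infty$, the
functional $\chi\mapsto\int NF\chi$ is bounded in the norm $(\int N|\nabla\chi|^2)^{1/2}$. The
Riesz theorem gives a weak solution $\phi$ in the completion for this norm, and
$\int Nr^{-2}\phi^2<\infty$. Elliptic regularity for $\hat g$ makes $\phi$ smooth, also at the
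horizons.

To find the decay of $\phi$, lift it to the covering space in which $T$ is unwrapped, and take a
ball of radius $r/2$ about a distant point. The mean of $\phi^2$ over this ball is at most $C/r$.
By (ii), the interior elliptic estimates \cite{GT} hold uniformly on such balls after rescaling,
so $\phi\to0$ at infinity. Next,
\[
Lr^{-1+\epsilon}=-\epsilon(1-\epsilon)r^{-3+\epsilon}+O(r^{-4+\epsilon})\,.
\]
The maximum principle applied to $Cr^{-1+\epsilon}\pm\phi$ gives $|\phi|\le Cr^{-1+\epsilon}$ for
a large $C$. The rescaled Schauder estimates extend this bound to the derivatives. This proves
(\ref{theta}).

The form $\theta$ is harmonic for $\hat g$. By (\ref{static}), the Ricci tensor of $\hat g$ equals
$S$ on vectors tangent to $\Sigma$. The Bochner formula therefore reads
\begin{equation}\label{bochner}
\begin{split}
\tfrac12L|\theta|^2&=|\hat\nabla\theta|^2+S(\theta,\theta)\,,\\
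|\hat\nabla\theta|^2&=|\nabla\theta|^2+N^{-2}(\theta\cdot\nabla N)^2\,.
\end{split}
\end{equation}
From (\ref{far}) and (\ref{theta}),
\[
|\theta|^2=e_ae_a+e_Ie_I-\frac{2\mu}{r}\,Q(e)+O(r^{-2+\epsilon})\,,
\]
where $Q(e)=\gamma e_ae_a+\sigma_{IJ}e_Ie_J$. We multiply (\ref{bochner}) by $N$ and integrate
over $\Sigma$. The flux at infinity is $4\pi V\mu Q(e)$. The flux through each horizon vanishes,
because $N=0$ there and $\theta$ is smooth. We obtain the exact sum rule
\begin{equation}\label{sum}
4\pi V\mu\,Q(e)=\int N\left[|\hat\nabla\theta|^2+S(\theta,\theta)\right].
\end{equation}
In a weak field the first term is of second order, and $\theta$ may be replaced by $e$ in the
second. With (\ref{matter}) and (\ref{komar}), this reproduces the value of $\gamma$ found in
\cite{many}.

In a strong field $|\theta|$ may be small where the matter is, which reduces the second term. We
now show that the first term must then be large. Let $e$ have unit Euclidean norm, and put
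$u=|\theta|$ and $v=1-u$. These functions are Lipschitz, with $|\nabla v|\le|\nabla\theta|$ almost
everywhere and $|v|\le C/r$. Using $L\zeta=-q$, we find
\begin{equation}\label{identity}
\dv\frac{Nv^2\nabla\zeta}{\zeta}
=N\left[|\nabla v|^2-\frac{qv^2}{\zeta}-\left|\nabla v-\frac{v\nabla\zeta}{\zeta}\right|^2\right].
\end{equation}
The flux of the vector field on the left through a surface of large $r$ is at most $C/r$. Its flux
at a horizon also vanishes, since $N\nabla\zeta=-\nabla N$ is bounded while $\zeta\to\infty$.
Integration gives the Hardy inequality
\begin{equation}\label{hardy}
\int N|\nabla\theta|^2\ge\int N|\nabla v|^2\ge\int Nq\,\frac{(1-u)^2}{\zeta}\,.
\end{equation}

Where $q>0$, let $\lambda$ be the smallest eigenvalue of $S/q$:
\begin{equation}\label{lambda}
\lambda=\frac{\rho-P+(D-1)p_{\min}}{(D-2)\rho+P}\ge0\,.
\end{equation}
Elsewhere put $\lambda=0$. Then $S(\theta,\theta)\ge\lambda qu^2$. For every real $u$,
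\[
\frac{(1-u)^2}{\zeta}+\lambda u^2\ge\frac{\lambda}{1+\lambda\zeta}\,.
\]
When we insert these inequalities and (\ref{hardy}) in (\ref{sum}), the unknown form $\theta$
drops out. The result is $Q(e)\ge\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda=\frac{1}{4\pi V\mu}\int Nq\,\frac{\lambda}{1+\lambda\ln(1+z)}\ge0\,.
\end{equation}
By (\ref{komar}), $\Lambda$ is the average of $\lambda/[1+\lambda\ln(1+z)]$ over the gravitating
mass, with the value zero assigned to the mass of the horizons.

Taking $e$ along the external space gives $\gamma\ge\Lambda$. Taking it along the torus shows that
each of the $D-3$ eigenvalues of $\sigma$ is at least $\Lambda$. With (\ref{trace}), we conclude
that
\begin{equation}\label{gamma}
\Lambda\le\gamma\le1-(D-3)\Lambda\,.
\end{equation}

In particular $\gamma\le1$. Suppose that $\gamma=1$. Then $\sigma$ is nonnegative and traceless,
so $\sigma=0$. Let $\theta^I$ and $\theta^a$ be the forms that belong to $dy^I$ and $dx^a$. The sum
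rule and (iv) give
\begin{equation}\label{parallel}
\nabla\theta^I=0\,,\quad\theta^I\cdot\nabla N=0\,,\quad S(\theta^I,\cdot)=0\,.
\end{equation}
The vector fields dual to the $\theta^I$ are thus parallel and orthonormal. They preserve $N$ and
are tangent to the horizons. Hence they generate an action $\Phi$ of $\mathbb R^{D-3}$ by
isometries.

We check that its orbits close. By construction, $\theta^a=dX^a$ for functions $X^a$ on $\Sigma$,
and $\theta^I=dY^I$ for a map $Y:\Sigma\to T$. Far away, $(X,Y)$ differs from $(x,y)$ by
$O(r^{-1+\epsilon})$ and is a coordinate system. The function $f=\theta^I\cdot\theta^a$ is
$O(r^{-2+\epsilon})$, and $Lf=0$ by (\ref{parallel}) and the polarized form of (\ref{bochner}).
Integrating $NfLf$ by parts gives $f=0$. So $\Phi$ preserves $X$ and translates $Y$.

A period of the torus therefore acts as the identity far away. Being an isometry of a connected
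manifold, it acts as the identity everywhere. Put $\Sigma_3=Y^{-1}(0)$. The map
$(p,y)\mapsto\Phi_y(p)$ is then an isometry of $\Sigma_3\times T$ onto $\Sigma$, and $N$ does not
depend on $y$. Conversely, such a product has $\sigma=0$ and $\gamma=1$.

{\em Perihelion shift}.--- Let a distant test body have mass $m'$, energy $E'\approx m'$, angular
momentum $M$ and no momentum along the torus. We use the Hamilton-Jacobi method as in
\cite{LL,EZ}. In the field (\ref{far}), (\ref{lapse}) the radial momentum is given by
\begin{equation}\label{HJ}
\begin{split}
p_r^2+\frac{M^2}{r^2}\approx{}&\left(1+\frac{2\gamma\mu}{r}\right)\\
&\times\left[E'^2\left(1+\frac{2\mu}{r}+\frac{2\mu^2}{r^2}\right)-m'^2\right].
\end{split}
\end{equation}
To first post-Newtonian order, this is the radial Kepler problem with $M^2$ lowered by
$2(1+2\gamma)m'^2\mu^2$. The shift per revolution is therefore
\begin{equation}\label{shift}
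\delta\psi=\frac{1+2\gamma}{3}\,\delta\psi_{GR}\,,\qquad
\delta\psi_{GR}=\frac{6\pi m'^2\mu^2}{M^2}\,.
\end{equation}
As usual, $\delta\psi$ is the leading term for orbits of fixed eccentricity and large size $\ell$.
The omitted terms, which include the quadrupole of the source, enter the Hamiltonian at order
$\ell^{-3+\epsilon}$. The relativistic terms we have kept are of order $\ell^{-2}$.

Combining (\ref{gamma}) and (\ref{shift}), we reach the main result. {\em For every solution that
satisfies} (i)--(iv), {\em whatever the size and shape of the torus,}
\begin{equation}\label{main}
\frac{1+2\Lambda}{3}\le\frac{\delta\psi}{\delta\psi_{GR}}\le1-\frac{2(D-3)}{3}\,\Lambda\,.
\end{equation}
{\em Moreover, $\delta\psi=\delta\psi_{GR}$ if and only if the spacetime is the metric product of a
static four-dimensional spacetime and the flat torus.}

Consider first a source without horizons in which $|p_\alpha|\le w\rho$ and $z\le z_0$, with
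$w\le1/(2D-3)$. By (\ref{lambda}),
\[
\lambda\ge\lambda_0=\frac{1-(2D-3)w}{D-2+Dw}\,.
\]
Since $1-(2D-1)w\le(D-2)\lambda_0\le1$ and $\lambda_0\le1/2$, Eq.~(\ref{Lambda}) gives
$(D-2)\Lambda\ge1-(2D-1)w-z_0/2$. The two sides of (\ref{main}) then yield
\begin{equation}\label{pinch}
\left|\frac{\delta\psi}{\delta\psi_{GR}}-\frac{D}{3(D-2)}\right|\le\frac{2(2D-1)w+z_0}{3}\,.
\end{equation}
The formula of \cite{EZ} is the limit $w,z_0\to0$. Inequality (\ref{pinch}) bounds the sum of all
corrections to it from the pressure, self-gravity and internal structure of the source. For
Mercury, $\delta\psi_{GR}$ amounts to $42.98''$ per century. If $w,z_0\le10^{-4}$, which is
generous for a fluid model of the Sun, the shift lies within $0.06''$ of $28.65''$ for $D=4$ and
of $18.42''$ for $D=9$.

The upper bound remains effective far from this limit, and for mixed sources. An isotropic fluid
with $0\le p\le\rho/D$, from dust to radiation, has $\lambda\ge1/D$. Suppose that such fluid, at
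redshifts up to $z_0$, supplies a fraction $f_0$ of the mass (\ref{komar}). The rest may be
anything allowed by (i)--(iv), including black holes and black branes. Then
\begin{equation}\label{fraction}
1-\gamma\ge\frac{(D-3)f_0}{D+\ln(1+z_0)}\,.
\end{equation}
The Cassini measurement $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} gives
$1-\gamma\le2.5\times10^{-5}$ at two standard deviations. For any $D\ge4$, and even for $z_0=50$,
this requires $f_0\le2\times10^{-4}$.

The case of equality is equally restrictive. By (\ref{matter}) and (\ref{parallel}), matter with
$\delta\psi=\delta\psi_{GR}$ must be uniform over the torus, with every internal pressure equal to
$-(\rho-p_1-p_2-p_3)/2$. A static, asymptotically flat vacuum spacetime in four dimensions that is
bounded by nondegenerate horizons is the Schwarzschild exterior \cite{Israel}. So in vacuum the
uniform black string or brane is the only solution with $\delta\psi=\delta\psi_{GR}$. Every
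localized black hole, nonuniform string or static collection of them gives a strictly smaller
shift. A latent soliton other than the black brane has $\tr\sigma=0$ and $\sigma\ne0$, hence a
negative eigenvalue. It cannot be the exterior of any source that obeys (i)--(iv), however strong
the field inside.

Finally, we return to vacuum black holes on one circle, and allow any number $b\ge3$ of large
spatial dimensions. The derivation of (\ref{sum}) and of the case of equality requires only the
following substitutions. The power $r^{-1}$ in (ii) and (\ref{far}) becomes $r^{2-b}$. The bounds
on $\xi$, $F$ and $\phi$, the barrier for $\phi$, and the remainders in (\ref{gauge}), (\ref{far})
and (\ref{theta}) are multiplied by $r^{3-b}$. The factor $4\pi$ becomes $b-2$ times the area of
the unit $(b-1)$-sphere, and (\ref{trace}) becomes $(b-2)\gamma+\sigma=1$.

The sum rule gives $\gamma\ge0$ and $\sigma\ge0$, so $0\le\sigma\le1$. The relative tension $n$ is
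the tension times the length of the circle, divided by the total energy. In our notation,
Eq.~(2.3) of \cite{HO} expresses it through $\sigma$, and we obtain
\begin{equation}\label{n}
n=\frac{1-(b-1)\sigma}{b-1-\sigma}\le\frac1{b-1}\,.
\end{equation}
Equality holds only for a metric product with the circle, that is, for a uniform string. For
bubble-free solutions, (\ref{n}) replaces the bound $n\le b-1$ of \cite{HO} by the optimal one,
without assuming spherical symmetry or a connected horizon. The sequences of bubbles and black
holes in \cite{EHO} have $n>1/(b-1)$, so assumption (iii) cannot be dropped.

{\em Summary}.--- For static sources in toroidal Kaluza-Klein models we have derived the exact sum
rule (\ref{sum}) and the bounds (\ref{main}) on the perihelion shift. The deficit known from the
weak-field limit persists in the nonlinear theory. Under assumptions (i)--(iv) it vanishes only for
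a metric product with the torus, and for ordinary fluids strong gravity can reduce it at most by a
factor logarithmic in the redshift. For sources made only of black holes we have determined the
sign of the deficit and the case of equality, but have no explicit lower bound on its size. Our
argument does not cover rotating sources, curved or warped internal spaces, or models in which the
internal volume is stabilized and $\gamma$ can be close to one \cite{sphere}.

\end{document}
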